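\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Amorphous solids in infinite dimensions: quasi-localized modes and a new Gardner phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulated glasses have quasi-localized vibrational modes with density $D(\omega)\sim\omega^4$. Mean field theory has produced this law for soft spins, but not for interacting particles in infinite dimensions. We show that it holds in a zero temperature Gardner phase of particles with a non-convex pair potential and continuously distributed bond strengths, and we compute its prefactor and the shape of the modes. The derivation starts from the standard replica and cavity equations and uses no scaling ansatz. It also determines the exponent of the hierarchy of states, $\kappa=8/5$, which differs from those of jamming and of the Sherrington-Kirkpatrick model. With identical bonds the spectrum is generically gapped or quadratic.
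\end{abstract}

\maketitle

\section{Introduction}

The theory of glasses in infinite dimensions predicts a marginally stable Gardner phase and the critical exponents of jamming \cite{book,CKPUZ,PZ}. Its account of soft vibrations has been less successful. The gapless spectra found so far behave as $D(\omega)\sim\omega^2$ away from jamming, and their modes are delocalized \cite{FPUZ,IS}. Simulations find instead quasi-localized modes with $D(\omega)\sim\omega^4$ \cite{LB}.

The quartic law does appear in the KHGPS model, a mean field spin glass of anharmonic oscillators \cite{BLRUZ,RUZLB}. Two problems remain open.

The first is posed in Urbani's review \cite{Urbani}: the local heterogeneities responsible for the law should be built into a structural glass model in infinite dimensions.

The second concerns the glass phase itself. The law was derived in \cite{BLRUZ} on the boundary of the replica symmetric phase, where the exponent depends on the distribution of the disorder \cite{PLD}. Inside the glass phase, Folena and Urbani \cite{FU} obtained it by assuming that the density of cavity fields stays positive where double wells are born. This is a real assumption, because replica symmetry breaking depletes that density at every nearly degenerate double well. Ref.~\cite{PLD} supports the law with simulations and a simplified model, and notes that a complete derivation is lacking.

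Here we address both problems in a translation invariant particle model. A bond of negative stiffness, in parallel with the surrounding solid, can be marginally soft or bistable. Such bonds carry the quartic tail. To show that they survive replica symmetry breaking we have to determine the Parisi function at small distances, and we find a new scaling exponent.

Several ingredients come from earlier work. The counting of soft minima near a quartic point is that of the soft potential model \cite{BGGS,GC}. The transfer of a soft tail to the spectrum through a resolvent equation follows \cite{BLRUZ}, and the splitting of marginality into linear and non-linear parts follows \cite{FU}. Defect springs were studied in effective medium theory in \cite{SMI}, and the link between soft modes and force dipoles is reviewed in \cite{LB}.

Our starting equations, \eqref{saddle} and \eqref{cavity} below, come from the replica and cavity methods and have the usual status of those methods. Theorems 1 and 2 are proved from these equations with no further assumption.

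\section{Theory of heterogeneous glasses in infinite dimensions}

We consider $N$ particles in $d$ dimensions with
\begin{equation}
H[X]=\sum_{i<j}\ep_{ij}\,v(h_{ij}),\qquad h_{ij}=d\,(|\underline x_i-\underline x_j|/\ell-1).
\end{equation}
The strengths $\ep_{ij}$ are independent, with a law $p$ of bounded support in $[0,\infty)$. The function $v$ and its first five derivatives are bounded and continuous, and $v(h)=0$ for $h\ge1$. We assume that $\{v''<0\}$ is a bounded interval in which $v'''$ has a single zero $g_*$, and that this zero is simple. We set $k_*=-v''(g_*)$ and $v_4=v''''(g_*)/k_*>0$. A purely repulsive example is the smooth step $v(h)=\int_h^\infty(1-x^2)_+^5\,dx$.

We use the Franz-Parisi construction \cite{book,RU}. The parent glass is in equilibrium at inverse temperature $\beta_g$ and packing fraction $\phi=2^{-d}d\,\hat\phi$. The $n\to0$ slave replicas are at temperature $T=1/\beta\to0$. Let $Q_{ab}=(d/N\ell^2)\sum_i\underline u_i^a\cdot\underline u_i^b$, where $\underline u^a_i$ are the displacements from the parent.

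For $d\to\infty$ only the second virial term survives. It is a sum over pairs, so the strengths enter only through an average over $p$. The replicated free entropy per degree of freedom is, up to a constant,
\begin{equation}
\frac12\ln\det Q+\av{e^{-\beta\ep\sum_av(h+Q_{aa}+z_a)}-1},\qquad
\av{\cdot}=\frac{\hat\phi}2\int p(d\ep)\int dh\,e^{h-\beta_g\ep v(h)}\,\E[\cdot],
\end{equation}
where the $z_a$ are Gaussian with covariance $2Q_{ab}$. The bracket counts bonds per degree of freedom. We write $\av{\lambda<t}$ for the weight of an event and $\av{F;\lambda<t}$ for an average restricted to it.

Put $Q_{aa}=R/2$ and $2Q_{ab}=R-\Delta_{ab}$, with a hierarchical mean square displacement matrix $\Delta_{ab}$. As $T\to0$ the cage size is $\Delta_{EA}=T\chi$, and the Parisi parameter at mean square displacement $s$ is $Ty(s)$. The function $y\geq0$ is non-increasing and integrable, and we set it to zero beyond $R$. Define
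\[
\delta(s)=\int_0^sy(u)\,du,\qquad\chi(s)=\chi+\delta(s).
\]
The energy per degree of freedom is then
\begin{gather}
e=-\frac12\int_0^R\frac{ds}{\chi(s)}+\av{\Psi(R,h+R/2)},\\
\partial_s\Psi=\frac12\left(\Psi''-y\Psi'^2\right),\qquad
\Psi(0,x)=\min_g\left[\ep v(g)+\frac{(g-x)^2}{2\chi}\right].\label{pde}
\end{gather}

We use the standard stochastic form of this equation \cite{SD,AC}. Regard $s$ as a time that runs from $R$ down to $0$. Let $B_s$ be a Brownian motion started at $s=R$, let $\F_s$ be the information available at level $s$, and put $W_s=B_0-B_s$. Define
\begin{equation}
X_s=h+R/2+B_s-\int_s^Ry\,M_u\,du,\qquad M_s=\Psi'(s,X_s).
\end{equation}
For $s>0$ the function $\Psi$ is smooth in $x$. The process $M$ is a bounded martingale with $dM=\Psi''dB$, and $\Psi''(s,X_s)$ has drift $y\Psi''^2$. Moreover
\begin{equation}\label{control}
\Psi(s,x)=\min_U\E\left[\ep v\Big(x+W_s-\int U\,d\mu\Big)+\frac12\int U^2d\mu\right].
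\end{equation}
Here $\mu$ has an atom $\chi$ at $0$ and density $y$, the integrals run over $[0,s]$, and the optimal adapted control is $U=M$.

The gap of a bond in the ground state is the minimizer $g$ in \eqref{pde} at $x=X_0$. Thus $M_0=\ep v'(g)$ and $X_0=g+\chi M_0$. We write
\begin{equation}
k=\ep v''(g),\qquad\lambda=1+\chi k,\qquad\zeta=\av{M_0},\qquad\Lambda=1-\chi^2\av{k^2/\lambda^2}.
\end{equation}
So $k$ is the stiffness of the bond, $\lambda/\chi$ is its stiffness once the medium is included, and $\zeta$ is the prestress. Since $\Psi''(0,X_0)=k/\lambda$, the number $\Lambda$ is the part of the replicon due to harmonic modes.

Let $\Gamma(s)=\av{M_s^2}$ and $S(s)=\int_s^R\chi(u)^{-2}du$. The derivative of $e$ with respect to $\mu$ is $(S-\Gamma)/2$. The replica prescription is to maximize over $(\chi,y)$ and to make $e$ stationary in $R$. As in \cite{JT}, the first order conditions are
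\begin{subequations}\label{saddle}
\begin{gather}
\Gamma(0)=S(0),\label{sa}\\
\int_0^s(\Gamma-S)\,du\ge0\ \text{ for all $s\le R$, with equality on the support of $dy$},\label{sb}\\
1/\chi(R)=\av{(\Psi'+\Psi'')(R,X_R)}=\beta_g\av{\ep v'(h)M_R}.\label{sc}
\end{gather}
\end{subequations}
The last equality is an integration by parts in $h$. By \eqref{sc} we have $\Gamma(R)>0=S(R)$. Then \eqref{sb} shows that $y=0$ near $R$ and that $\Gamma=S$ on the support of $dy$. We call any $(R,\chi,y)$ with $R,\chi>0$ that satisfies \eqref{saddle} a \emph{solution}. This covers every number of steps of replica symmetry breaking, finite or not.

The spectrum follows from the cavity method \cite{FPUZ,BPPS}. Measure displacements in units of $\ell/(\sqrt2\,d)$, and choose the unit of time so that the eigenvalues of the Hessian are $\omega^2$. A bond contributes $k\,bb^T$, where the unit dipole $b$ has half of its squared norm on each particle. It also contributes $M_0/2d$ times the identity on each particle. The remaining prestress terms vanish as $d\to\infty$.

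The network of bonds is locally a tree. Eliminating a neighbor with resolvent $G'$ replaces $k$ by $k/(1+kG'/2)$. As usual, the directions of the bonds are treated as independent of their stiffnesses. The Marchenko-Pastur equation for the block of one particle then gives
\begin{equation}\label{cavity}
\frac1G=\zeta-z+\av{\frac{k}{1+k(G+G')/2}}.
\end{equation}
In the bulk $G'=G=\int\rho(dE)/(E-z)$, and $D(\omega)$ is the law of $\omega=\sqrt E$.

A bond can have $\lambda=0$ only at the critical strength $\ep_c=1/(\chi k_*)$. Our results are the following.

\begin{theorem}
For every solution, $\Lambda\ge0$ and $\rho$ is supported on $[0,\infty)$. Moreover:
\begin{itemize}
\item[(a)] Suppose that $\Lambda>0$ and that $p$ has a continuous density near $\ep_c$, with $p(\ep_c)>0$. Then replica symmetry is broken infinitely many times, and as $s\to0$ and $\omega\to0$
\begin{gather}
y(s)=s^{-5/8+o(1)},\label{expo}\\
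\int_0^\omega D\sim\frac{\mathcal A}5\,\omega^5,\qquad
\mathcal A=4\sqrt{\frac3{v_4}}\;\ep_c\,p(\ep_c)\,P_*\left(\frac\chi\Lambda\right)^{5/2}.\label{law}
\end{gather}
The constant $P_*\in(0,\infty)$ is the density of $X_0$ at the critical point, as defined in Lemma~\ref{dens}.
\item[(b)] If $\ep_c$ is outside the support of $p$, the spectrum is gapped for $\Lambda>0$, and $D(\omega)\sim\omega^2$ for $\Lambda=0$.
\item[(c)] If $\Lambda=0$, then $\int D(\omega)\,\omega^{-4}d\omega=\infty$, so there is no quartic law.
\end{itemize}
\end{theorem}

\begin{theorem}
For every $v$ as above, every $\beta_g>0$ and all large $\hat\phi$, there are laws $p$ for which a solution exists and satisfies the hypotheses of Theorem 1(a).
\end{theorem}

Eq.~\eqref{expo} says that distances in the hierarchy scale as $y^{-\kappa}$ with $\kappa=8/5$. The corresponding exponent is $1.41574\ldots$ at jamming \cite{CKPUZ} and $2$ in the Sherrington-Kirkpatrick model \cite{SD,Pankov}. Part (b) applies to identical particles unless $\chi k_*=1$ exactly, which explains why heterogeneity is needed.

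\section{The effective bond}

Below, $C$ and $c$ are positive constants that do not depend on the small parameters $s$ and $t$. We begin with the static problem $f(g)=\ep v(g)+(g-x)^2/2\chi'$, where $\chi'$ ranges over a compact subset of $(0,\infty)$.

\begin{lemma}\label{cusp}
(i) Let $t$ be small. If $f(g)\le\min f+t^2$ and $1+\chi'\ep v''(g)<t$, then
\[
|g-g_*|\le C\sqrt t,\qquad|\ep-1/(\chi'k_*)|\le Ct,\qquad|x-g_*-\chi'\ep v'(g_*)|\le Ct^{3/2}.
\]
(ii) Let $\chi'=\chi$. The minimizer $g(x)$ is increasing. For $\ep>\ep_c$ it has one jump, of size $a\asymp(\ep-\ep_c)^{1/2}$, at a point $x_M$. Otherwise it is continuous and we put $a=0$. One has
\[
|g(x)-g(x')|\le a+C|x-x'|^{1/3}+C|x-x'|.
\]
If no jump lies between $x$ and $x'$, then also $|g(x)-g(x')|\le C|x-x'|/\lambda(x)$.

(iii) The set $\{(\ep,x):\lambda<t\}$ has area $\frac45\sqrt{3/v_4}\,\ep_c\,t^{5/2}(1+o(1))$.
\end{lemma}

\begin{proof}
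(i) For $|r|\le2\sqrt t$ we have $f'r+f''r^2/2+f'''r^3/6\ge-Ct^2$, with derivatives taken at $g$. Adding the inequalities for $r=\pm\sqrt t$ gives $f''\ge-Ct$, hence $f''=O(t)$. The odd part is then $O(t^2)$ at $r=\sqrt t$ and at $r=2\sqrt t$. So $f'=O(t^{3/2})$ and $f'''=O(t^{1/2})$.

Since $f''=O(t)$, the point $g$ lies in a compact subset of $\{v''<0\}$, where $v'''$ has only the simple zero $g_*$. Therefore $g-g_*=O(\sqrt t)$. The other two bounds state that $f''(g_*)=O(t)$ and $f'(g_*)=O(t^{3/2})$.

(ii) Stationary points satisfy $x=g+\chi\ep v'(g)$, and $dx/dg=\lambda$. For $\ep>\ep_c$ this curve decreases on a single interval, which the Maxwell construction removes. Put $r=g-g_*$ and $\sigma=1-\ep/\ep_c$. To leading order, $x=\mathrm{const}+\sigma r+v_4r^3/6$ and $\lambda=\sigma+v_4r^2/2$, and the minimizers are the points with $\sigma\ge-v_4r^2/6$. This gives $a$.

By (i), $\lambda\asymp\min(1,|\sigma|+r^2)$ on minimizers. The mean of $\lambda$ over an interval of minimizers with ends $g,g'$ is thus at least $c\lambda(g)$ and at least $c\min(1,|g-g'|^2)$. Both bounds follow.

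(iii) To leading order $d\ep\,dx=\ep_c\,\lambda\,d\lambda\,dr$, and the minimizers are the points with $r^2\le3\lambda/v_4$.
\end{proof}

The next lemma holds for any $(R,\mu)$. We denote by $f_s$ the function $f$ with $\chi'=\chi(s)$ and $x=X_s$, and by $P_\ep(s,x)$ the density of $X_s$ at fixed $\ep$.

\begin{lemma}\label{basic}
(i) $\Psi''(s,X_s)\le\min\{1/\chi(s),\,\E[k|\F_s]\}$.

(ii) $P_\ep(s,x)\le Ce^x$.

(iii) Both $\Psi(s,X_s)$ and $\E[f_s(g)|\F_s]$ are within $C\sqrt s$ of $\min f_s$.
\end{lemma}

\begin{proof}
(i) In \eqref{control}, use at $x'$ the control that is optimal at $x$, either shifted by $(x'-x)/\chi(s)$ or unchanged. Each choice gives an upper bound on $\Psi(s,x')$ that is exact at $x'=x$. Their second derivatives are the two stated quantities.

(ii) The Feynman-Kac formula for the Fokker-Planck equation reads
\begin{equation}\label{FK}
P_\ep(s,x)=\E\left[P_\ep(R,\tilde X_R)\exp\int_s^Ry\,\Psi''(u,\tilde X_u)\,du\right],\qquad
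d\tilde X=y\Psi'du+d\tilde B,\quad\tilde X_s=x.
\end{equation}
By (i) the exponential is at most $\chi(R)/\chi$. Also $P_\ep(R,x)\le Ce^x$, and the total drift is bounded.

(iii) A constant control gives $\Psi\le\min f_s+C\sqrt s$. For the optimal control, $\int M\,d\mu=X_s+W_s-g$ is bounded, and $\int M^2d\mu\ge(\int M\,d\mu)^2/\chi(s)$. Hence $\Psi\ge\E[f_s(g)|\F_s]-C\sqrt s$.
\end{proof}

If $p$ has a bounded density near $\ep_c$, the two lemmas give
\begin{equation}\label{soft}
\av{\lambda<t}\le Ct^{5/2}.
\end{equation}

Since $v$ has finite range and $M$ is bounded, there is a constant $x_1$ such that bonds with $X_s>x_1$ contribute only $O(e^{-c/s})$ to $\av{M_0^2}$. In estimates at a small scale $s$ we discard them. The remaining bonds have bounded total weight, and $\|\cdot\|_n$ denotes the $L^n$ norm for that weight.

We will often run the process down to a level $s$ and then continue it twice, independently. We write $[F]$ for the difference of $F$ between the two copies. Quantities without brackets refer to the first copy. Define
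\[
V(s)=\Gamma(0)-\Gamma(s)=\tfrac12\av{[M_0]^2}.
\]
By \eqref{sa} and \eqref{sb},
\begin{equation}\label{Vint}
\int_0^sV(u)\,du\le(1+o(1))\frac{s^2}{2\chi^2},\qquad\text{with equality on the support of }dy.
\end{equation}
As $V$ is increasing, $V(s)\le Cs$.

\begin{lemma}\label{sum}
Every solution satisfies $\Lambda\ge0$ and $1/\chi=\zeta+\av{k/\lambda}$.
\end{lemma}

\begin{proof}
We have $[X_0]=[W_s]-\int_0^sy[M_u]\,du$, and the last term has $L^2$ norm at most $\delta(s)\sqrt{2V(s)}=o(\sqrt s)$. Almost surely $\Psi'(0,\cdot)$ is differentiable at $X_0$. Hence $[M_0]=(k/\lambda)[W_s]+o(\sqrt s)$ in measure. The standard Gaussian $[W_s]/\sqrt{2s}$ is asymptotically independent of $(\ep,X_0)$, because $X_0-X_s\to0$. Fatou's lemma and \eqref{Vint} now give $\Lambda\ge0$.

The product $[M_0][W_s]/s$ is uniformly integrable, since $[M_0]/\sqrt s$ is bounded in $L^2$. Therefore
\[
\frac1s\int_0^s\av{\Psi''(u,X_u)}du=\frac{\av{[M_0][W_s]}}{2s}\longrightarrow\av{k/\lambda}.
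\]

Next, $1/\chi(s)-\zeta-\av{\Psi''(s,X_s)}$ vanishes at $s=R$ by \eqref{sc}, and its derivative is $y\,(S-\Gamma)'$. Integrate by parts, using $S=\Gamma$ on the support of $dy$:
\begin{equation}\label{rule}
1/\chi(s)-\zeta-\av{\Psi''(s,X_s)}=y(s)\,(S-\Gamma)(s).
\end{equation}
By \eqref{sa} the right side is $O(sy(s))$. This tends to zero because $y$ is monotone and integrable.
\end{proof}

Thus $G=\chi$ solves \eqref{cavity} at $z=0$, as consistency between the two methods requires.

\section{The Gardner phase: marginal stability and its exponent}

In this section we assume the hypotheses of Theorem 1(a) and prove \eqref{expo}.

The exponent can be guessed as follows. Marginality requires $V(s)\simeq s/\chi^2$, and harmonic modes supply only a fraction $1-\Lambda$ of this. The rest must come from bonds that switch wells. Double wells with $a\gg a_s=1/(y\sqrt s)$ are emptied by the drift. Those with $a\lesssim a_s$ occupy a range $a_s^2$ of strengths, switch with probability $\sqrt s$, and contribute $a_s^2$ each. So $a_s^4\sqrt s\sim s$, which gives $y\sim s^{-5/8}$. We now turn this into a proof.

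Let $m_u=\E[g|\F_u]=X_u-\chi(u)M_u$ and $Y_u=\int_0^uy\,(M_0-M_r)\,dr$. The definition of $X$ gives
\begin{equation}\label{id}
g-m_u+\chi(u)(M_0-M_u)=W_u+Y_u,\qquad\|Y_u\|_2\le\delta(u)\sqrt{V(u)}.
\end{equation}
In particular $\|g-m_s\|_2^2\le Cs$. The next lemma says that a bond chooses its well quickly when $y$ is large.

\begin{lemma}\label{fast}
Let $\Theta=\int_0^sy(u)^2\big(|g-m_u|-\sqrt s\big)_+^2\,du$. For small $s$,
\[
\av{\Theta>q}\le Ce^{-cq},\qquad\Big\|\sup_{u\le s}|Y_u|\Big\|_n\le C_n\sqrt s\quad\text{for every }n.
\]
\end{lemma}

\begin{proof}
Condition on $\F_s$, fix $\theta$, and let $\pi(u,x)$ be the probability that $g\ge\theta$ given $X_u=x$. The flow preserves order, so $\pi'\ge0$. Also $m'=1-\chi(u)\Psi''\ge0$ by Lemma~\ref{basic}.

By It\^o's formula $\pi'(u,X_u)$ has drift $y\Psi''\pi'$, so $\chi(u)\pi'$ has drift $-y\pi'm'$. Since $\chi\pi'$ stays non-negative and $y$ grows as $u$ decreases,
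\[
\chi(u)\pi'\ge y(u)\,\E\Big[\int_0^u\pi'm'\,dr\,\Big|\,\F_u\Big]
=y(u)\,\mathrm{Cov}(1_{g\ge\theta},g\,|\,\F_u)\ge y(u)\,\pi\,(\theta-m_u)_+ .
\]
The process $\sqrt\pi\,\exp\big(\frac18\int_u^s(\pi'/\pi)^2\big)$ is a non-negative local martingale. Therefore
\[
\E\left[1_{g\ge\theta}\exp\Big(\frac1{8\chi(R)^2}\int_0^sy^2(\theta-m_u)_+^2\,du\Big)\,\Big|\,\F_s\right]\le1.
\]
The mirror inequality holds for $g\le\theta$.

Apply both to $\theta=m_s+j\sqrt s$ for the integers $|j|\le L$. If $|g-m_s|\le L\sqrt s$, then $g$ has one of these thresholds within $\sqrt s$ on each side. The opposite event has weight at most $C/L^2$. Hence $\av{\Theta>q}\le CLe^{-cq}+C/L^2$, and we optimize over $L$.

Finally, insert \eqref{id} in the definition of $Y_u$ and use the Cauchy-Schwarz inequality:
\[
\chi\sup|Y|\le\delta(s)\big(\sup|W|+\sup|Y|+\sqrt s\big)+\sqrt{s\Theta}.
\]
Since $\delta(s)\to0$, the moment bounds follow.
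\end{proof}

\begin{proposition}\label{upper}
For every $\gamma<3/8$, one has $sy(s)\le Cs^\gamma$ and $\delta(s)\le Cs^\gamma$.
\end{proposition}

\begin{proof}
Let $\gamma_0=\liminf_{s\to0}\ln(sy(s))/\ln s$, which is non-negative, and suppose that $\gamma_0<3/8$. Take a sequence realizing the lower limit, and move each point to the right end of the interval on which $y$ keeps its value. We obtain points $s\to0$ of the support of $dy$ such that $y\ge\bar y=s^{\gamma_0-1+o(1)}$ on $(0,s)$. We will show that
\begin{equation}\label{goal}
\int_0^sV(u)\,du\le(1-\Lambda+o(1))\frac{s^2}{2\chi^2},
\end{equation}
which contradicts the equality in \eqref{Vint}.

Fix a small $\eta>0$ and put $A=s^{1/2-\gamma_0-\eta}$. For $2\eta\le3/8-\gamma_0$ we have $2\sqrt s\le A\le s^{1/8+\eta}$. For each $u\le s$, let the two copies separate at level $u$. By \eqref{id},
\begin{equation}\label{Z}
[g]+\chi(u)[M_0]=Z,\qquad Z=[W_u]+[Y_u].
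\end{equation}
We have $\|Z\|_n\le C_n\sqrt s$ and $\|[Y_u]\|_2=o(\sqrt s)$.

Put $\lambda_u=1+\chi(u)k$. By Lemma~\ref{basic}(iii), the event $f_u(g)>\min f_u+t^2$ has weight at most $C\sqrt s/t^2$. Together with Lemmas~\ref{cusp}(i) and \ref{basic}(ii), this gives
\begin{equation}\label{softu}
\av{\lambda_u<t}\le Ct^{5/2}\qquad\text{for }t\ge t_1=s^{1/10}.
\end{equation}
We split $V(u)=\frac12\av{[M_0]^2}$ into three parts.

\emph{Large jumps: $|[g]|>2A$.} In this case one copy has $|g-m_u|\ge|[g]|/2>A$. Also $|[M_0]|\le C|[g]|$. Let $\mathcal B=\{\sup_{u\le s}|g-m_u|>A\}$. Doob's inequality gives $\av{\mathcal B}\le Cs/A^2$. By Lemma~\ref{fast}, the contribution to $\int_0^sV$ is at most
\[
C\av{\int_0^s(g-m_u)^2\,1_{|g-m_u|>A}\,du}\le\frac{C\av{\Theta;\mathcal B}}{\bar y^2}
\le\frac{Cs\ln(1/s)}{\bar y^2A^2}+O(s^3)=s^{2+2\eta+o(1)}.
\]

\emph{Regular bonds: $|[g]|\le2A$ and $\lambda_u\ge t_1$.} The mean stiffness between the two gaps is $\bar k=k+O(A)$, and $A\ll t_1$. By \eqref{Z},
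\[
[M_0]=\frac{\bar kZ}{1+\chi(u)\bar k}=(1+o(1))\frac{\bar kZ}{\lambda_u}.
\]
For fixed $t>0$, H\"older's inequality and \eqref{softu} bound the part with $\lambda_u\le t$ by
\[
C\|Z\|_{18}^2\av{\lambda_u^{-9/4};\,t_1\le\lambda_u\le t}^{8/9}\le Cs\,t^{2/9}.
\]
On $\lambda_u>t$ the coefficient of $Z$ is bounded and tends uniformly to $k/\lambda$. There we may replace $Z$ by $[W_u]$ and use the asymptotic independence noted in Lemma~\ref{sum}. Letting $t\to0$ after $s\to0$, the regular bonds contribute at most $u(1-\Lambda)/\chi^2+o(s)$ to $V(u)$.

\emph{Soft bonds: $|[g]|\le2A$ and $\lambda_u<t_1$.} If $\gamma_0=0$, these contribute at most $CA^2t_1^{5/2}=Cs^{5/4-2\eta}=o(s)$.

If $\gamma_0>0$, then $\delta(s)\le s^{\gamma_0-o(1)}$. Hence $\lambda\le\lambda_u+C\delta(s)\le s^\tau$, with $\tau=\frac12\min(\gamma_0,\frac1{10})$. Moreover $[X_0]=Z-\delta(u)[M_0]$, so $|[X_0]|\le s^{1/2-2\eta}$ outside an event of weight $O(s^2)$. There are two cases.

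If $x_M$ does not separate the two copies, Lemma~\ref{cusp}(ii) and \eqref{soft} bound the contribution by
\[
Cs^{1-4\eta}\av{\lambda^{-2};\lambda\le s^\tau}\le Cs^{1-4\eta+\tau/2}.
\]
This is $o(s)$ for $\eta<\tau/8$.

If $x_M$ separates them, then $a\le2A$. So $0<\ep-\ep_c\le CA^2$ and $|X_0-x_M|\le s^{1/2-2\eta}$. The contribution is at most $CA^4s^{1/2-2\eta}\le Cs^{1+2\eta}$.

Adding the three parts gives \eqref{goal}.
\end{proof}

The fact that $\gamma$ can be taken above $1/3$ is what prevents depletion at the critical point $(\ep_c,x_c)$, where $x_c=g_*+\chi\ep_cv'(g_*)$.

\begin{lemma}\label{dens}
Fix $\gamma\in(1/3,3/8)$ and let $\mathcal V=\mathrm{Var}(M_0|X_s=x)$. Uniformly in $\ep$ and $x$,
\begin{equation}\label{point}
\sqrt{\mathcal V}\le C(a+s^{1/6}),\qquad|\Psi''(s,x)|\le C\big(s^{-1/3}+as^{-1/2}+a^2s^{\gamma-1}\big).
\end{equation}
The right side of \eqref{FK} at $(s,\ep,x)=(0,\ep_c,x_c)$ defines a number $P_*\in(0,\infty)$. One has $P_\ep(s,x)\to P_*$ whenever $(s,\ep,x)\to(0,\ep_c,x_c)$ in such a way that
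\[
I=\int_s^Ry(u)\big(au^{-1/2}+a^2u^{\gamma-1}\big)du\to0.
\]
\end{lemma}

\begin{proof}
It suffices to prove \eqref{point} for small $s$. Given $X_s=x$, the $L^2$ norm of $[X_0]$ is at most $\sqrt{2s}+\delta(s)\sqrt{2\mathcal V}$. Lemma~\ref{cusp}(ii) then gives
\[
\sqrt{\mathcal V}\le C\Big(a+s^{1/6}+(\delta\sqrt{\mathcal V})^{1/3}+\delta\sqrt{\mathcal V}\Big).
\]
Hence $\sqrt{\mathcal V}\le C(a+s^{1/6}+\delta^{1/2})$, and $\delta^{1/2}\le Cs^{1/6}$.

Next, $\Psi''(s,x)=\E\Psi''(u,X_u)-\int_u^sy\,\E\Psi''^2dr$ for $0<u<s$. Average over $u$, and use $\int_0^s\E\Psi''^2dr=\mathcal V$ and $ry(r)\le Cs^\gamma$. This gives $|\Psi''|\le\sqrt{\mathcal V/s}+Cs^{\gamma-1}\mathcal V$, which proves \eqref{point}.

At $\ep=\ep_c$ we have $a=0$, so $\int_0^Ry\sup_x|\Psi''|\,du\le C\int_0^Ru^{\gamma-4/3}du<\infty$. The path $\tilde X$ is therefore well defined from $s=0$, and the exponent in \eqref{FK} is bounded. So $0<P_*<\infty$.

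For each $u>0$, the functions $\Psi'$ and $\Psi''$ are continuous in $\ep$. Gronwall's inequality, with the integrable Lipschitz constant just found, shows that the paths $\tilde X$ converge to the critical one. The part of the exponent with $u\ge u_1$ thus converges for every fixed $u_1>0$. The part with $u<u_1$ is at most $C(u_1^{\gamma-1/3}+I)$. Dominated convergence concludes the proof.
\end{proof}

We will use this lemma through the variable $\hat X=X_s-\delta(s)M_s$. Given $X_s$,
\begin{equation}\label{hat}
\frac{d\hat X}{dX_s}=1-\delta(s)\Psi'',\qquad
\E\big[(X_0-\hat X-W_s)^2\,\big|\,X_s\big]\le\delta(s)^2\mathcal V.
\end{equation}

\begin{proposition}
Eq.~\eqref{expo} holds.
\end{proposition}

\begin{proof}
Suppose that $\delta(s)\le s^{3/8+\eta}$ along a sequence $s\to0$, for some small $\eta>0$. By monotonicity, $y(u)\le\min(s^{-5/8+\eta},Cu^{\gamma-1})$ for $u\ge s$. The two bounds cross at $u_1\asymp s^{(5/8-\eta)/(1-\gamma)}$.

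Consider the bonds with $\ep-\ep_c\in[\bar a^2,2\bar a^2]$, where $\bar a=s^{1/8-\eta/10}$. They have $a\asymp\bar a$ and $I\le C(\xi+\xi^2)$, with $\xi=\bar a\,u_1^{\gamma-1/2}$. As $\gamma\to3/8$, the exponent of $s$ in $\xi$ tends to $\eta/10$. So $I\to0$ if $\gamma$ is close enough to $3/8$. For such $\gamma$, \eqref{point} also gives $\delta(s)\Psi''\to0$ uniformly, and $\delta(s)\sqrt{\mathcal V}=o(\sqrt s)$.

By Lemma~\ref{dens} and \eqref{hat}, those among these bonds with $|\hat X-x_M|\le\sqrt s$ have weight at least $c\bar a^2\sqrt s$. For each of them, $X_0$ falls within $4\sqrt s$ of $x_M$ on either prescribed side with conditional probability at least $c$. Since $v''\le-c$ near $g_*$, the two outcomes differ in $M_0$ by at least $c\bar a$. Hence
\[
V(s)\ge c\bar a^4\sqrt s=cs^{1-2\eta/5},
\]
which contradicts $V(s)\le Cs$.

Together with Proposition~\ref{upper}, this gives $\delta(s)=s^{3/8+o(1)}$. Finally, apply $\delta(s')\le\delta(s)+s'y(s)$ with $s'=s^{1-\eta}$ and let $\eta\to0$. We get $y(s)\ge s^{-5/8+o(1)}$, and the upper bound is Proposition~\ref{upper}.
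\end{proof}

In particular $y$ is unbounded, so it takes infinitely many values.

\section{The bottom of the spectrum: quartic law and quasi-localization}

We first count the soft bonds under the hypotheses of Theorem 1(a). At fixed $\ep$, the set $J=\{x:\lambda<t\}$ is an interval of length $O(t^{3/2})$ near $x_c$. It is empty unless $|\ep-\ep_c|\le Ct$, in which case $a\le C\sqrt t$.

Choose $\gamma=0.37$ and $s=t^{7/2}$, so that $as^{\gamma-1/2}\le Ct^{0.045}\to0$. Then $I\to0$, $\delta(s)\Psi''\to0$ and $\delta(s)^2\mathcal V=o(s)$. By Lemma~\ref{dens} and \eqref{hat}, the event $\hat X\in J$ has weight $P_*|J|(1+o(1))$.

By Chebyshev's inequality, the event that exactly one of $\hat X$ and $X_0$ lies in $J$ has weight at most
\[
C\int dx\,\min\{1,\,s/\mathrm{dist}(x,\partial J)^2\}\le C\sqrt s=o(t^{3/2}).
\]
Integrating over $\ep$ and using Lemma~\ref{cusp}(iii),
\begin{equation}\label{count}
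\av{\lambda<t}\sim\tfrac45\sqrt{3/v_4}\;\ep_c\,p(\ep_c)\,P_*\,t^{5/2}.
\end{equation}

\begin{proof}[End of the proof of Theorem 1]
Put $w=1-\chi/G$. By Lemma~\ref{sum}, Eq.~\eqref{cavity} with $G'=G$ becomes
\begin{equation}\label{zw}
\chi z=w\left[1-\av{\frac{\chi^2k^2}{\lambda(\lambda-w)}}\right],\qquad
\chi\frac{dz}{dw}=1-\av{\frac{\chi^2k^2}{(\lambda-w)^2}}.
\end{equation}
Since $\Lambda\ge0$, the function $z(w)$ has positive derivative on $(-\infty,0)$ and maps this half-line onto itself. Its inverse continues the resolvent analytically from $z\to-\infty$ to the whole negative axis. So there are no negative eigenvalues, and
\[
\int E^{-2}\rho(dE)=\frac{dG}{dz}(0^-)=\frac{\chi^2}\Lambda.
\]
This proves (c).

In case (b), Lemma~\ref{cusp} shows that $\lambda$ is bounded away from zero. So $z(w)$ is analytic at $0$, with $z''(0)<0$. If $\Lambda>0$, its inverse is analytic at $0$ and there is a gap. If $\Lambda=0$, then $G-\chi\propto\sqrt{-z}$ to leading order, which gives $D(\omega)\sim\omega^2$.

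In case (a), $w(z)\sim\chi z/\Lambda$. Differentiate \eqref{zw} once more, and use that $\chi k\to-1$ as $\lambda\to0$. As $r\to0^+$,
\[
\int\frac{\rho(dE)}{(E+r)^3}=\frac12\frac{d^2G}{dz^2}(-r)\sim\av{\frac{\chi^2k^2}{(\Lambda\lambda/\chi+r)^3}},
\]
and by \eqref{count} the right side diverges as $r^{-1/2}$.

Karamata's Tauberian theorem \cite{BGT} states that, for a positive measure, such a transform is asymptotic to a multiple of $r^{-1/2}$ if and only if the distribution function is asymptotic to the corresponding multiple of $E^{5/2}$. Hence $\rho([0,E])\sim\av{\lambda<\chi E/\Lambda}$. With $E=\omega^2$ this is \eqref{law}.
\end{proof}

The cavity equations also give the shape of the modes. The response of one bond to its own dipole is
\[
\frac G{1+kG}=\frac\chi{\lambda-w(z)}\simeq\frac\Lambda{\Lambda\lambda/\chi-z}
\]
when $\lambda$ and $z$ are small and of the same order. A soft bond therefore carries a resonance at $\omega^2=\Lambda\lambda/\chi$, with a finite weight $\Lambda$ on its stretching coordinate. By the last step of the proof, these resonances account for the whole quartic tail.

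The displacement field of a resonance is the response $\psi$ of the rest of the solid to the dipole. Let shell $0$ be the pair itself, and shell $n$ the particles at distance $n$ from it in the network of bonds. Give shell $n$ its own spectral parameter $z_n$ and cavity resolvent $G_n$. Then $\partial G_0/\partial z_n$ is the squared norm of $\psi$ on shell $n$. Linearizing \eqref{cavity} at $z=0$, with $G=G_n$ and $G'=G_{n+1}$, gives
\[
dG_n=\chi^2dz_n+\frac{1-\Lambda}2\,(dG_n+dG_{n+1}).
\]
After normalization, the weight of the mode on shell $n$ is
\begin{equation}
\frac{2\Lambda}{1+\Lambda}\left(\frac{1-\Lambda}{1+\Lambda}\right)^n.
\end{equation}
The mode has a core of two particles and a halo spread over infinitely many. It delocalizes as $\Lambda\to0$.

\section{Glasses in the quartic phase}

We now prove Theorem 2. Define
\[
\bar\Gamma=\frac{\hat\phi}2\int e^{h-\beta_gv(h)}v'(h)^2\,dh,\qquad
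\bar\chi=\frac1{\beta_g\bar\Gamma},\qquad\bar R=\frac{\bar\chi}{\beta_g}=\bar\Gamma\bar\chi^2.
\]
Let $p$ give weight $1-\nu$ to $\ep=1$, and spread the weight $\nu$ uniformly over $[1/(4k_*\bar\chi),\,4/(k_*\bar\chi)]$. We take $\hat\phi$ large, and then any $\nu>0$ that is small enough.

Rescale $s$ by $R$, so that $\mu$ is a measure on $[0,1]$. Let $\mathcal K$ be the set of $(R,\mu)$ with
\[
\bar R/2\le R\le2\bar R,\qquad\chi\ge\bar\chi/2,\qquad\chi(R)\le2\bar\chi.
\]
It is convex. It is compact for weak convergence, because any mass of $y$ that concentrates at $0$ joins the atom. Put $F=1/\chi(R)-\beta_g\av{\ep v'(h)M_R}$.

\emph{Continuity.} We claim that $F$ is continuous on $\mathcal K$, and that $S-\Gamma$ is continuous in the uniform norm. Along a convergent sequence, $y$ converges almost everywhere and is bounded away from $s=0$, and $\chi(s)$ converges for $s>0$. By Lemma~\ref{basic}(iii), $\Psi(s,\cdot)$ is within $C\sqrt s$ of a function that depends only on $\chi(s)$. The stability of \eqref{pde} for bounded $y$ then gives the convergence of $\Psi$, $\Psi'$, $X_s$ and $\Gamma(s)$ for every $s>0$.

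It remains to treat $s=0$. By the same lemma, $g$ nearly minimizes $f_s$ when $s$ is small. The minimizer is unique for all but one value of $X_s$, and $X_s$ has a bounded density. Hence $V(s)\to0$ uniformly on $\mathcal K$. Since $\Gamma$ is monotone and continuous in $s$, it converges uniformly.

\emph{A variational inequality.} We use Ky Fan's inequality \cite{Fan}. On a compact convex set, if $\Phi(q,q')$ is continuous in $q$, concave in $q'$ and zero on the diagonal, then some $q$ has $\Phi(q,q')\le0$ for all $q'$. It provides $(R,\mu)\in\mathcal K$ such that
\begin{equation}\label{VI}
\int(S-\Gamma)\,d(\mu'-\mu)+F\,(R'-R)\le0\qquad\text{for all }(R',\mu')\in\mathcal K.
\end{equation}
We show that none of the bounds defining $\mathcal K$ is active.

On $\mathcal K$, both $R$ and $\chi(R)$ are $O(1/\hat\phi)$. So $g=h+o(1)$ for the bonds with $\ep=1$, while the other bonds contribute $O(\nu)$. Uniformly on $\mathcal K$ and in $s$,
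\[
\Gamma(s)\simeq\bar\Gamma,\qquad\beta_g\av{\ep v'(h)M_R}\simeq1/\bar\chi,\qquad\zeta+\av k\simeq1/\bar\chi,
\]
where $\simeq$ means a relative error that vanishes as $\hat\phi\to\infty$.

Test \eqref{VI} by moving all the mass of $\mu$ to the atom. This gives $\int y\,(S(0)-S(s))\,ds\le o(\bar\Gamma\bar\chi)$, and therefore
\[
\int_0^R(\chi(R)-\chi(s))\,ds=\int_0^Rsy(s)\,ds=o(\bar R\bar\chi).
\]
Hence $S(0)\simeq R/\chi(R)^2$.

If $S(0)$ exceeded $\bar\Gamma$ by a fixed fraction, \eqref{VI} would force $\chi(R)=2\bar\chi$, and then $S(0)\le(\frac12+o(1))\bar\Gamma$. If it fell below $\bar\Gamma$ by a fixed fraction, $S-\Gamma$ would be negative everywhere. Then \eqref{VI} would force $y=0$ and $\chi=\bar\chi/2$, so that $S(0)\ge2\bar\Gamma$. Both cases are contradictory. Therefore $\chi(R)\simeq\bar\chi\,(R/\bar R)^{1/2}<2\bar\chi$.

It follows that $F>0$ at $R=\bar R/2$ and $F<0$ at $R=2\bar R$, so \eqref{VI} excludes both endpoints. Thus $F=0$, which is \eqref{sc}. The bound on the total mass is inactive, so varying $y$ gives \eqref{sb}.

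Varying the atom gives $S(0)\le\Gamma(0)$, with equality unless $\chi=\bar\chi/2$. Suppose the inequality is strict. Eq.~\eqref{rule} used only \eqref{sb} and \eqref{sc}. Together with Lemma~\ref{basic}(i) it gives $1/\chi\le\zeta+\av k\simeq1/\bar\chi$, which contradicts $\chi=\bar\chi/2$. So \eqref{sa} holds and we have a solution.

\emph{The hypotheses of Theorem 1(a).} For every solution in $\mathcal K$, the value $\ep_c$ lies in the interior of the uniform part of $p$. The bonds with $\ep=1$ have $\lambda\ge1/2$, and contribute $O(\hat\phi\bar\chi^2)=O(1/\hat\phi)$ to $1-\Lambda$. The others contribute at most $C(\hat\phi)\,\nu$, by \eqref{soft}. Hence $\Lambda>0$. \qed

\section{Beyond the present theory}

Quasi-localized modes with a quartic density are therefore part of the infinite dimensional theory of particle glasses. They require a pair potential with negative curvature and a continuous spread of bond strengths that contains $\ep_c$. In Theorem 2 the fraction of such bonds can be arbitrarily small. Theorem 1 needs no small parameter, and its exponents do not depend on the shape of $p$ away from $\ep_c$.

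Some questions remain open within mean field theory. We have not shown that the solution of \eqref{saddle} is unique, although Theorem 1 applies to all solutions. The $o(1)$ in \eqref{expo} may hide logarithmic corrections. The exponent shows that the hierarchy is not of the Sherrington-Kirkpatrick type, so the linear pseudogap of double wells proposed in \cite{FU} deserves to be reconsidered. We have not computed its shape.

It is also natural to ask whether size polydispersity can replace the random strengths, since it makes the compliance $\chi$ vary from one pair to another. This requires an order parameter that depends on the particle size.

Finally, our results concern the ground state of a glass basin at $d=\infty$. They do not describe the minima reached by a fast quench, nor the mixing with phonons in finite dimensions. Nor do they decide whether the Gardner phase survives there. The exponent $\kappa=8/5$ gives a mean field value against which a field theory of the zero temperature phase can be tested.

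\end{document}
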